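\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\refitem}{\par\noindent\hangindent=1.5em\hangafter=1 }

\begin{document}

\title{\bf Bootstrap of the threshold in autoregression:\\ is smoothing needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a self-exciting threshold autoregression with two regimes and a jump of fixed size. The least squares estimator of the threshold converges at rate $n$ to the minimizer of a compound Poisson process, whose law depends on the whole model. Existing methods for estimating this law require a block length or a bandwidth, and in threshold regression the standard bootstrap breaks down. It has remained open whether the ordinary recursive residual bootstrap is valid for the autoregression. We settle this question. The bootstrap is consistent, with no smoothing of the residuals, if and only if each regime is fitted with at least one lag. The true coefficients of the lags may be zero. When a regime is fitted by a constant, smoothing the residuals restores consistency.
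\end{abstract}

\noindent{\bf Key words:} Compound Poisson process, confidence interval, coupling, empirical distribution function, residual bootstrap, threshold autoregression.

\section{Introduction}

We study the self-exciting threshold autoregression
\begin{equation}\label{model}
X_t=\begin{cases}
\beta_{10}+\beta_{11}X_{t-1}+\dots+\beta_{1p_1}X_{t-p_1}+\sigma_1\eps_t & \text{if } X_{t-d}\le r,\\
\beta_{20}+\beta_{21}X_{t-1}+\dots+\beta_{2p_2}X_{t-p_2}+\sigma_2\eps_t & \text{if } X_{t-d}> r.
\end{cases}
\end{equation}
The orders $p_1,p_2\ge0$ and the delay $d\ge1$ are given, the innovations are i.i.d.\ with mean zero, variance one and unknown distribution $F$, and the autoregression function jumps at the unknown threshold $r$. For the history and applications of the model see Tong (1990). Chan (1993) proved that the least squares estimator $\hat r$ converges at rate $n$, and that $n(\hat r-r)$ tends in distribution to the smallest minimizer of a two-sided compound Poisson process. This limit involves $F$, the stationary density at $r$, and the conditional law of the lags given $X_{t-d}=r$, so it cannot be tabulated.

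Hansen (2000) obtained a tractable limit by letting the jump shrink with $n$, and Hidalgo et al.\ (2019) justified a wild bootstrap for shrinking jumps and for kinks. For a fixed jump, Gonzalo and Wolf (2005) noted that no consistent estimator of the limit law was known and turned to subsampling, which requires a block length. Li and Ling (2012) simulate the limit process with the help of a kernel density estimator, which requires a bandwidth. The natural method without tuning is the recursive residual bootstrap, in which one resamples the residuals, runs the fitted recursion and estimates the threshold again. Bootstrap intervals for the threshold were examined in a Monte Carlo study by Enders et al.\ (2007). Giannerini et al.\ (2024) proved that a recursive bootstrap is valid for testing linearity, where the bootstrap series is a linear autoregression. To our knowledge, its validity for the threshold estimator in (\ref{model}) has remained open.

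There are two reasons to expect it to fail. First, it has to reproduce the density of the threshold variable on intervals of length $1/n$, where an empirical distribution is visibly discrete. For independent data, Seijo and Sen (2011) showed that the criterion processes of the pairs bootstrap and of the fixed-design residual bootstrap have no weak limit in probability, and they obtained consistency by smoothing the covariate distribution. Yu (2014) showed that the nonparametric bootstrap is inconsistent in threshold regression. Second, the bootstrap chain has discrete innovations and a discontinuous recursion. The usual contraction argument is then unavailable, and discrete innovations can destroy strong mixing even in a linear model (Andrews (1984)). For this reason the theory of the nonlinear autoregressive bootstrap in Franke et al.\ (2002) and Wu and Politis (2023) works with smoothed residuals.

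We show that the non-smooth bootstrap is nevertheless consistent if $\min(p_1,p_2)\ge1$, and that it is inconsistent otherwise. The result covers all orders and delays, different variances in the two regimes, and regimes that are not contracting.

Our starting point is the method by which Neumeyer and Van Keilegom (2019) removed smoothing from the bootstrap of residual processes in regression. They generate discrete and smooth errors from the same uniform variables, and show that the two error distributions cannot be distinguished at the precision that the statistic requires. (Quantile coupling in bootstrap theory goes back to Bickel and Freedman (1981).) Here the coupling takes the place of ergodicity of the bootstrap chain. The required precision, however, is $o_P(n^{-1})$ on intervals of length $1/n$, and the residual distribution does not attain it. Our main observation is that two steps of the recursion do. The smoothing effect of convolving an empirical distribution with itself is familiar from density estimation (Frees (1994), Gin\'e and Mason (2007)). We need it for residuals of a dependent series, at scale $1/n$, and with a weight that may tend to zero. Like Seijo and Sen (2011), we treat the estimator and its bootstrap versions together through a triangular array.

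Section \ref{sec2} treats the case in which both regimes contain a lag, and Section \ref{sec3} the case in which one does not. Assumptions and proofs are in the Appendix. The results are asymptotic and pointwise in the parameter, and we report no simulations.

\section{Autoregressive regimes}\label{sec2}

Put $p=\max(p_1,p_2,2d)$, $\bX_t=(X_t,\dots,X_{t-p+1})^T$ and $Q_t=X_{t-d}$. We observe $\bX_0$ and $X_1,\dots,X_n$. For $x\in\R^p$ let $z_j(x)=(1,x_1,\dots,x_{p_j})^T$ and
\[
J(x)=1+\one\{x_d>r\},\qquad m(x)=\beta_{J(x)}^Tz_{J(x)}(x),\qquad \sigma(x)=\sigma_{J(x)}.
\]
Then (\ref{model}) reads $X_t=m(\bX_{t-1})+\sigma(\bX_{t-1})\eps_t$. We write $D(x)=\beta_2^Tz_2(x)-\beta_1^Tz_1(x)$ for the jump, $\gamma=(\beta_1,\beta_2,\sigma_1,\sigma_2)$ and $\theta=(\gamma,r)$.

With $z_{jt}=z_j(\bX_{t-1})$, the least squares criterion is
\[
S_n(s)=\min_{b_1}\sum_{t:\,Q_t\le s}(X_t-b_1^Tz_{1t})^2+\min_{b_2}\sum_{t:\,Q_t> s}(X_t-b_2^Tz_{2t})^2 .
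\]
Let $\hat r$ be its smallest minimizer over a compact interval $\mathcal R$. Let $\hat\beta_j$ and $\hat\sigma_j^2$ be the least squares coefficients and the mean squared residual in the $j$th fitted regime.

The limit distribution can be described as follows. The chain $\bX_t$ has an invariant law $\pi$ and transition density $q(x,y)=\sigma(x)^{-1}f((y-m(x))/\sigma(x))$, where $f=F'$. Distribute $\bX_1$ according to the finite measure $q(x,r)\pi(dx)$, set $X_2=r$, and continue the recursion up to time $d+1$. Let $\nu$ be the resulting measure of $\bX_{d+1}$. Its total mass is the stationary density at $r$, and after normalization it is the conditional law of $\bX_{t-1}$ given $Q_t=r$. Let $\Xi=\{(u_i,y_i,e_i)\}$ be a Poisson process on $\R\times\R^p\times\R$ with intensity $du\otimes\nu\otimes F$, and let $M$ be the smallest minimizer of
\begin{equation}\label{Lambda}
\Lambda(u)=\sum_{0<u_i\le u}\{D(y_i)^2+2\sigma_2D(y_i)e_i\}+\sum_{u<u_i\le 0}\{D(y_i)^2-2\sigma_1D(y_i)e_i\}.
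\end{equation}
Put $\pi_j=\pi(J=j)$ and $\Gamma_j=\int_{\{J=j\}}z_jz_j^T\,d\pi$. Let $\psi(x,e)$ be the vector whose components, corresponding to $\beta_j$ and $\sigma_j$, are
\begin{equation}\label{psi}
\one\{J(x)=j\}\,\sigma_j\Gamma_j^{-1}z_j(x)\,e\qquad\text{and}\qquad \one\{J(x)=j\}\,\sigma_j(e^2-1)/(2\pi_j).
\end{equation}
Let $W\sim N(0,\Sigma)$ be independent of $\Xi$, where $\Sigma$ is the covariance matrix of $\psi$ under $\pi\otimes F$. Then
\begin{equation}\label{chan}
R_n:=\big(n(\hat r-r),\,n^{1/2}(\hat\gamma-\gamma)\big)\ \Rightarrow\ (M,W).
\end{equation}
Apart from the scale components this is the theorem of Chan (1993). It is also a special case of Proposition \ref{prop} below.

For the bootstrap, let $\hat\eps_t=(X_t-\hat\beta_j^Tz_{jt})/\hat\sigma_j$ when $t$ belongs to the $j$th fitted regime, and let $\hat F_n$ be the empirical distribution of $\hat\eps_1,\dots,\hat\eps_n$. It has mean zero and variance one by construction. Draw $\eps_1^*,\dots,\eps_n^*$ independently from $\hat F_n$, put $\bX_0^*=\bX_0$, and generate $X_1^*,\dots,X_n^*$ from (\ref{model}) with parameter $\hat\theta$ and innovations $\eps_t^*$. The estimators $\hat r^*$ and $\hat\gamma^*$ computed from this series give
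\[
R_n^*=\big(n(\hat r^*-\hat r),\,n^{1/2}(\hat\gamma^*-\hat\gamma)\big).
\]

To analyse $R_n^*$ we write $\eps_t^*=\hat F_n^{-1}(U_t)$ with i.i.d.\ uniform variables $U_t$, and compare the bootstrap chain with the smooth chain driven by $F^{-1}(U_t)$. Started from the same point, the two stay close for any fixed number of steps. By restarting the comparison we transfer the law of large numbers from the smooth chain to the bootstrap chain (Lemma \ref{lemLLN}).

It remains to control visits to intervals of length $1/n$. If $X_{t-1}^*$ is generated in regime $k$ and $X_t^*$ in regime $j$, then
\begin{equation}\label{twostep}
X_t^*=c+\hat\sigma_j(\hat a_{jk}\,\eps_{t-1}^*+\eps_t^*),\qquad \hat a_{jk}=\hat\beta_{j1}\hat\sigma_k/\hat\sigma_j,
\end{equation}
where $c$ depends only on $\bX_{t-2}^*$. The relevant events are therefore strips
\[
\cS(a,A,I)=\{(u,v):u\in A,\ au+v\in I\},
\]
where $A$ and $I$ are intervals. Writing $|I|$ for length, we measure the distance of a distribution $G$ from $F$ by
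\begin{equation}\label{Delta}
\Delta_n(G,a)=\sup_{A,I}\frac{|(G\otimes G)(\cS(a,A,I))-(F\otimes F)(\cS(a,A,I))|}{|I|+1/n}.
\end{equation}
Lemma \ref{lemstrip} shows that $\Delta_n(\hat F_n,a)=o_P(1)$, uniformly over bounded $a$ at distance at least $n^{-3/4}$ from $0$ and $-1$. The estimated slopes $\hat a_{jk}$ fluctuate on the scale $n^{-1/2}$, so they avoid the two exceptional values whatever the true slopes are. We obtain the following result, in which $P^*$ denotes probability given the data.

\begin{Theorem}\label{thm1}
Let \ref{A1}--\ref{A3} hold and let $\min(p_1,p_2)\ge1$. Then the conditional law of $R_n^*$ tends weakly, in probability, to the law of $(M,W)$, and
\[
\sup_v|P^*(R_n^*\le v)-P(R_n\le v)|=o_P(1).
\]
\end{Theorem}

See Appendix \ref{appres} for the proof. Let $q_\alpha^*$ be the $\alpha$-quantile of the bootstrap law of $n(\hat r^*-\hat r)$. Since $M$ has a continuous distribution, the interval $[\hat r-q^*_{1-\alpha/2}/n,\ \hat r-q^*_{\alpha/2}/n]$ has asymptotic coverage $1-\alpha$.

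\section{A regime without lags}\label{sec3}

Suppose now that $p_j=0$ for some $j$. The term $\hat a_{jk}\eps_{t-1}^*$ is then absent from (\ref{twostep}). Moreover, $\hat\beta_{j0}+\hat\sigma_j\hat\eps_t=X_t$ for every observation in the $j$th fitted regime. The bootstrap series therefore revisits these observations, including any accidental cluster of them near the threshold.

\begin{Theorem}\label{thm2}
Let \ref{A1}--\ref{A3} hold and let $\min(p_1,p_2)=0$. Then, for all $\eta,\delta>0$,
\begin{equation}\label{collapse}
\liminf_{n\to\infty}P\Big(P^*\big(n|\hat r^*-\hat r|\le\eta\big)>1-\delta\Big)>0 .
\end{equation}
Consequently, for every $c<1/2$,
\[
\liminf_{n\to\infty}P\Big(\sup_v\big|P^*(n(\hat r^*-\hat r)\le v)-P(n(\hat r-r)\le v)\big|>c\Big)>0 .
\]
\end{Theorem}

There are two remedies. One is to fit a redundant lag, since Theorem \ref{thm1} allows $\beta_{j1}=0$. The other is to smooth. Let $\ell$ be a compactly supported density of bounded variation with mean zero and variance one. The smooth bootstrap replaces $\eps_t^*$ by $(\eps_t^*+s_n\xi_t)/(1+s_n^2)^{1/2}$, where the $\xi_t$ are drawn independently from $\ell$.

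\begin{Theorem}\label{thm3}
Let \ref{A1}--\ref{A3} hold and let $n^{-3/4}\le s_n\to0$. Then the conclusions of Theorem \ref{thm1} hold for the smooth bootstrap, for all $p_1,p_2\ge0$.
\end{Theorem}

Both theorems are proved in Appendix \ref{appconst}.

\appendix
\section{Proofs}

\subsection{A triangular array}

We work under the following assumptions.

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The innovations are i.i.d.\ with mean zero, variance one and a finite fourth moment. Their density $f$ is positive, continuous and of bounded variation, and $\sigma_1,\sigma_2>0$. The vector $\bX_0$ is independent of $(\eps_t)_{t\ge1}$ and almost surely has no coordinate equal to $r$.
\item\label{A2} Let $Tx=(m(x),x_1,\dots,x_{p-1})^T$. There are $\rho<1$, $C<\infty$ and a Lipschitz function $V$ with $V(x)\ge|x|$ such that $V(Tx)\le\rho V(x)+C$ for all $x$.
\item\label{A3} The threshold $r$ is an interior point of $\mathcal R$, and $D$ does not vanish identically on the hyperplane $\{x_d=r\}$.
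\end{enumerate}

Assumption \ref{A2} is a Lyapunov condition in the style of Chan and Tong (1985). It holds if $\sum_{k\ge1}|\beta_{jk}|<1$ for $j=1,2$, with $V(x)=c\max_k\rho^k|x_k|$ and $\rho$ close to one. For $p_1=p_2=d=1$ it holds whenever $\beta_{11}<1$, $\beta_{21}<1$ and $\beta_{11}\beta_{21}<1$, with $V(x)=c_1x_1^++c_2x_1^-+|x_2|$ for suitable $c_1,c_2$.

We record some consequences. The $p$-step transition density is bounded below on compact sets, so the chain is irreducible and aperiodic and compact sets are small. By \ref{A2} and the geometric ergodic theorem (Meyn and Tweedie (1993), Theorems 15.0.1 and 16.0.1), there is $\varrho<1$ with
\begin{equation}\label{erg}
\|P(\bX_L\in\cdot\mid \bX_0=x)-\pi\|_{TV}\le C(1+|x|)\varrho^L .
\end{equation}
The law $\pi$ has a positive density and, by Lemma \ref{lemLLN}(a) and Fatou's lemma, a finite fourth moment. The matrix $\Sigma$ is nonsingular, because $\eps$ and $\eps^2-1$ are linearly independent.

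Let $\nu_j$ be the part of $\nu$ that comes from $\{J(\bX_1)=j\}$. Thus $\nu_1$ and $\nu_2$ are the restrictions of $\nu$ to $\{y_{2d}\le r\}$ and $\{y_{2d}>r\}$. Both are nonzero and absolutely continuous on the hyperplane $\{y_d=r\}$, so $D\neq0$ $\nu$-almost everywhere by \ref{A3}. The jumps in (\ref{Lambda}) therefore have continuous laws with positive means. Almost surely, $\Lambda$ takes distinct values on distinct steps and tends to infinity in both directions. Hence $M$ is one of the $u_i$ and has a continuous law.

Define
\[
\cX=\{x:x_k\ne r\text{ for all }k\},\qquad \cX_\eta=\{x:|x|\le1/\eta,\ \min_k|x_k-r|\ge\eta\}.
\]
We condition on $\bX_0$ throughout, so that it is a fixed point of $\cX$. The unconditional statements follow by dominated convergence or, for Theorem \ref{thm2}, by Fatou's lemma.

In this subsection $X_t$ is generated from (\ref{model}) with a deterministic parameter $\theta_n=(\gamma_n,r_n)$ and innovations $\eps_t=G_n^{-1}(U_t)$, for deterministic distributions $G_n$. The index $n$ may run through a subsequence. We write $J_n,m_n,\sigma_n,T_n$ for the functions belonging to $\theta_n$, put $\cF_t=\sigma(U_1,\dots,U_t)$, and denote the least squares estimator by $(\tilde\gamma,\tilde r)$. The letter $C$ stands for a generic constant. Define measures
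\[
\mu_{nj}(I)=\begin{cases}|I| & \text{if } p_j\ge1,\\[1mm]
\dfrac{\sigma_j\,G_n((I-\beta_{nj0})/\sigma_{nj})}{f((r-\beta_{j0})/\sigma_j)} & \text{if } p_j=0,\end{cases}
\qquad \mu_n=\mu_{n1}+\mu_{n2}.
\]
The array is subject to some or all of the following conditions.

\begin{enumerate}[label=(\textbf{C\arabic*})]
\item\label{C1} $\theta_n\to\theta$, $G_n$ has mean zero and variance one, $\|G_n-F\|_\infty\to0$, and $\int e^4\,dG_n\to\int e^4\,dF$.
\item\label{C2} $\Delta_n(G_n,\beta_{nj1}\sigma_{nk}/\sigma_{nj})\to0$ for $k=1,2$ and each $j$ with $p_j\ge1$.
\item\label{C3} $n\mu_{nj}(r_n+I/n)\to|I|$ for $j=1,2$ and every bounded interval $I$.
\end{enumerate}

All three hold for $(\theta_n,G_n)=(\theta,F)$, and \ref{C3} is automatic if $\min(p_1,p_2)\ge1$. Assumptions \ref{A1}--\ref{A3} are in force from now on. For every interval $I$ and every $t\ge1$,
\begin{equation}\label{onestep}
P(X_t\in I\mid\cF_{t-1})\le C|I|+2\|G_n-F\|_\infty .
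\end{equation}

\begin{Lemma}\label{lemLLN}
Assume \ref{C1}.
\begin{enumerate}[label=(\alph*)]
\item $\limsup_n\sup_tE|\bX_t|^4<\infty$, and $\lim_{\eta\downarrow0}\limsup_n\sup_tP(\bX_t\notin\cX_\eta)=0$.
\item Let $|g_n(x,e)|\le C\{(1+|x|^2)(1+e^2)+e^4\}$. Suppose that, for Lebesgue almost every $w\in\R^{p+1}$, $g_n(w_n)\to g(w)$ whenever $w_n\to w$. Then
\[
\lim_{L\to\infty}\limsup_n\sup_{t\ge L}E\big|E[g_n(\bX_{t-1},\eps_t)\mid\cF_{t-L}]-(\pi\otimes F)g\big|=0,
\]
and $n^{-1}\sum_{t=1}^ng_n(\bX_{t-1},\eps_t)\to(\pi\otimes F)g$ in probability.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} (a) If $J_n(x)=J(x)$, put $x'=x$. Otherwise $x_d$ lies between $r$ and $r_n$, and for large $n$ there is $x'$ with $|x'-x|\le1$ and $J(x')=J_n(x)$. In either case $|T_nx-Tx'|\le C+o(1)|x|$. By \ref{A2} there is $\rho'<1$ such that, for large $n$,
\[
V(\bX_t)\le\rho'V(\bX_{t-1})+C(1+|\eps_t|).
\]
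Minkowski's inequality gives the moment bound. The second claim follows from this bound and (\ref{onestep}).

(b) By (a) and \ref{C1}, the variables $g_n(\bX_{t-1},\eps_t)$ are uniformly integrable. After truncation we may assume $|g_n|\le1$. Let $x_n\to x\in\cX_\eta$. Start the array at $x_n$, and start at $x$ the smooth chain $\bX_t^\circ$ with parameter $\theta$ and innovations $\eps_t^\circ=F^{-1}(U_t)$.

Since $F^{-1}$ is continuous, $\eps_t\to\eps_t^\circ$. Almost surely no $X_t^\circ$ equals $r$. By induction on $t$, the two chains therefore use the same regime at time $t$ for all large $n$, and $\bX_t\to\bX_t^\circ$ almost surely. For $L>p$ the vector $(\bX_{L-1}^\circ,\eps_L^\circ)$ has a density, so $Eg_n(\bX_{L-1},\eps_L)\to Eg(\bX_{L-1}^\circ,\eps_L^\circ)$. Compactness of $\cX_\eta$ and (\ref{erg}) yield
\[
\limsup_n\sup_{x\in\cX_\eta}\big|E[g_n(\bX_{L-1},\eps_L)\mid\bX_0=x]-(\pi\otimes F)g\big|\le C_\eta\varrho^L .
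\]
The first claim follows from the Markov property and (a), on letting $L\to\infty$ and then $\eta\to0$. The variables $g_n(\bX_{t-1},\eps_t)-E[g_n(\bX_{t-1},\eps_t)\mid\cF_{t-L}]$ are bounded, centered, and uncorrelated at lags of at least $L$. Their average has variance $O(L/n)$, which gives the second claim. \hfill$\Box$

\medskip

In the next two lemmas $g$ is a continuous function with $|g(x,e)|\le C(1+e^2)$, and $\eta_n\to0$ satisfies $\eta_n\ge|r_n-r|$. Put
\[
H_n(x,I)=E[g(\bX_{d+1},\eps_{d+2})\one\{X_2\in I\}\mid\bX_0=x].
\]
For $t\ge d+2$, $H_n(\bX_{t-d-2},I)$ is the conditional mean of $g(\bX_{t-1},\eps_t)\one\{Q_t\in I\}$ given $\cF_{t-d-2}$.

\begin{Lemma}\label{lemlocal}
Assume \ref{C1} and \ref{C2}.
\begin{enumerate}[label=(\alph*)]
\item $P(X_2\in I\mid\bX_0=x)\le C(\mu_n(I)+1/n)$ for all $x$ and all intervals $I$.
\item There are bounded functions $h_1,h_2$, continuous on $\cX$ and with $\pi h_j=(\nu_j\otimes F)g$, such that for each $\eta>0$
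\[
\sup_{x\in\cX_\eta}\ \sup_{I\subset[r-\eta_n,r+\eta_n]}\frac{|H_n(x,I)-\sum_j\mu_{nj}(I)h_j(x)|}{\mu_n(I)+1/n}\to0 .
\]
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} Given $\bX_0=x$, the event $\{J_n(\bX_1)=j\}$ has the form $\{\eps_1\in A_{nj}\}$. Here $A_{nj}$ is a half-line if $d=1$, and is empty or equal to $\R$ if $d>1$. On this event
\[
X_2=c_{nj}+\sigma_{nj}(a_{nj}\eps_1+\eps_2),\qquad c_{nj}=\beta_{nj}^Tz_j(T_nx),
\]
where $a_{nj}=\beta_{nj1}\sigma_n(x)/\sigma_{nj}$ if $p_j\ge1$ and $a_{nj}=0$ if $p_j=0$. For an interval $A$ let $\kappa_{nj}(A)=P(\eps_1\in A\cap A_{nj},X_2\in I)$. If $p_j\ge1$, then by \ref{C2}, uniformly in $x$, $A$ and $I$,
\begin{equation}\label{kappa1}
\kappa_{nj}(A)=\int_{A\cap A_{nj}}\int_I\frac1{\sigma_{nj}}f\Big(\frac{y-c_{nj}}{\sigma_{nj}}-a_{nj}u\Big)dy\,F(du)+o(|I|+1/n).
\end{equation}
If $p_j=0$, then
\begin{equation}\label{kappa2}
\kappa_{nj}(A)=G_n(A\cap A_{nj})\,\mu_{nj}(I)\,\sigma_j^{-1}f((r-\beta_{j0})/\sigma_j).
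\end{equation}
Taking $A=\R$ proves (a).

For (b) it suffices to consider $x_n\to x\in\cX_\eta$ and intervals $I_n\subset[r-\eta_n,r+\eta_n]$. Put $\bar\mu_n=\mu_n(I_n)+1/n$. Passing to a subsequence, we may assume $\mu_{nj}(I_n)/\bar\mu_n\to w_j$. Let $x^u=(m(x)+\sigma(x)u,x_1,\dots,x_{p-1})^T$. By (\ref{kappa1}) and (\ref{kappa2}), the measure $\kappa_{nj}/\bar\mu_n$ converges weakly to
\[
w_j\one\{J(x^u)=j\}\,q(x^u,r)\,F(du).
\]

The passage from $(\bX_1,X_2)$ to $\bX_{d+1}$ uses as threshold variables only $X_{3-d},\dots,X_1$. These are coordinates of $\bX_1$, and $X_2$ is not among them. The coupling of Lemma \ref{lemLLN} and uniform integrability of $\eps_{d+2}^2$ therefore show that
\[
E[g(\bX_{d+1},\eps_{d+2})\mid\bX_1=y_n,X_2=v_n]\to\bar g(y)\quad\text{whenever }y_n\to y\in\cX,\ v_n\to r,
\]
where $\bar g(y)$ is the same expectation for the smooth chain at $(y,r)$. These expectations are uniformly bounded, $\bar g$ is continuous on $\cX$, and $x^u\in\cX$ for all but one $u$. By the extended continuous mapping theorem, $H_n(x_n,I_n)/\bar\mu_n\to\sum_jw_jh_j(x)$, where
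\[
h_j(x)=\int\one\{J(x^u)=j\}\,q(x^u,r)\,\bar g(x^u)\,F(du).
\]
Dominated convergence shows that $h_j$ is continuous on $\cX$. Invariance of $\pi$ and the definition of $\nu_j$ give $\pi h_j=(\nu_j\otimes F)g$. \hfill$\Box$

\medskip

Let $\mathcal I_n(K)$ be the family of intervals $I=(r_n,s]$ or $I=(s,r_n]$ with $|s-r|\le\eta_n$ and $n\mu_n(I)\ge K$. Put $c_n(I)=n\sum_j\mu_{nj}(I)(\nu_j\otimes F)g$. The next lemma uses a geometric grid, as in Chan (1993), but with size measured by $\mu_n$.

\begin{Lemma}\label{lempeel}
Assume \ref{C1} and \ref{C2}. For every $\delta>0$,
\[
\lim_{K\to\infty}\limsup_nP\Big(\sup_{I\in\mathcal I_n(K)}\frac{|\sum_{t=1}^ng(\bX_{t-1},\eps_t)\one\{Q_t\in I\}-c_n(I)|}{n\mu_n(I)}>\delta\Big)=0 .
\]
\end{Lemma}

\noindent{\bf Proof.} We may take $g\ge0$, $\delta<1$ and $K\ge1$, and by symmetry treat only intervals $(r_n,s]$. Since $\bX_0\in\cX$, (\ref{onestep}) shows that with probability tending to one the terms with $t\le d+1$ vanish. For the other terms let $\xi_t(I)$ be the summand and $\bar\xi_t(I)=H_n(\bX_{t-d-2},I)$.

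Use Lemma \ref{lemlocal}(b) when $\bX_{t-d-2}\in\cX_\eta$ and Lemma \ref{lemlocal}(a) otherwise, and apply Lemma \ref{lemLLN} to $h_j$. Letting $\eta\to0$ gives
\begin{equation}\label{comp}
\sup_{I\subset[r-\eta_n,r+\eta_n]}\frac{|\sum_t\bar\xi_t(I)-c_n(I)|}{n\mu_n(I)+1}=o_P(1).
\end{equation}
The differences $\xi_t(I)-\bar\xi_t(I)$ are centered and uncorrelated at lags of at least $d+2$. Since $\eps_t$ is independent of $Q_t$, Lemma \ref{lemlocal}(a) bounds their second moments by $C\mu_n(I)$ when $n\mu_n(I)\ge1$. Hence
\begin{equation}\label{cheb}
P\Big(\Big|\sum_t(\xi_t(I)-\bar\xi_t(I))\Big|>\delta n\mu_n(I)\Big)\le\frac{C}{\delta^2n\mu_n(I)} .
\end{equation}

For $k\ge0$ consider the intervals under study with $K(1+\delta)^k\le n\mu_n(I)<K(1+\delta)^{k+1}$. If there are any, let $I_k^-$ be their intersection and $I_k^+$ their union. The intervals are nested, so $n\mu_n(I_k^\pm)$ lies in the closure of the same range. The bounds (\ref{cheb}) for all the $I_k^\pm$ add up to at most $C/(\delta^3K)$. Outside these exceptional events, (\ref{comp}) and monotonicity of $\xi_t(I)$ in $I$ bound the supremum in the lemma by $C\delta+o_P(1)$. As $\delta$ is arbitrary, the result follows. \hfill$\Box$

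\begin{Lemma}\label{lemrate}
Assume \ref{C1} and \ref{C2}, and let $\tilde I=(\min(r_n,\tilde r),\max(r_n,\tilde r)]$. Then $\tilde r\to r$ in probability and $n\mu_n(\tilde I)=O_P(1)$.
\end{Lemma}

\noindent{\bf Proof.} Let $\varphi_t$ be an entry of $z_{jt}z_{jt}^T$, $z_{jt}X_t$ or $X_t^2$. Apply Lemma \ref{lemLLN}(b) to its positive and negative parts and use monotonicity in $s$. This shows that $n^{-1}\sum_t\varphi_t\one\{Q_t\le s\}$ converges in probability, uniformly in $s\in\mathcal R$, and likewise with $Q_t>s$. The limiting Gram matrices are positive definite and continuous in $s$. Thus $S_n(s)/n$ converges uniformly to the continuous function
\[
\int\sigma^2d\pi+\min_{b_1,b_2}\int\big(m-b_1^Tz_1\one\{x_d\le s\}-b_2^Tz_2\one\{x_d>s\}\big)^2d\pi .
\]
The last term vanishes only at $s=r$, because $\pi$ has a positive density and $D\not\equiv0$. Therefore $\tilde r\to r$ and $\tilde\beta_j\to\beta_j$ in probability. Choose $\eta_n\to0$ with $\eta_n\ge|r_n-r|$ and $P(|\tilde r-r|\le\eta_n)\to1$.

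Let $\mathcal M=\{t:Q_t\in\tilde I\}$ be the set of misclassified indices and let $N=\#\mathcal M=o_P(n)$. Since $S_n(\tilde r)\le S_n(r_n)$,
\begin{equation}\label{basic}
S_n(\tilde r)-\sum_t\sigma_n(\bX_{t-1})^2\eps_t^2\le0 .
\end{equation}
We bound the contributions to the left side from below.

First consider the indices $t\notin\mathcal M$ in regime $j$, and let $w$ be the sum of $z_{jt}\eps_t$ over them. Their Gram matrix, divided by $n$, tends to $\Gamma_j$. So with probability tending to one they contribute at least $-C|w|^2/n$. The sum of $z_{jt}\eps_t$ over the whole of regime $j$ is a martingale of order $O_P(n^{1/2})$. By H\"older's inequality, its part over $\mathcal M$ has norm at most
\[
N^{3/4}\Big(\sum_t|z_{jt}\eps_t|^4\Big)^{1/4}=N^{3/4}\,O_P(n^{1/4}).
\]
Hence $|w|^2/n=O_P(1)+o_P(1)N$.

Now let $t\in\mathcal M$, and suppose $\tilde r>r_n$; the other case is symmetric. The contribution of $t$ is
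\[
(\sigma_{n2}\eps_t+\tilde D_t)^2-\sigma_{n2}^2\eps_t^2,\qquad \tilde D_t=\beta_{n2}^Tz_{2t}-\tilde\beta_1^Tz_{1t}.
\]
This is always at least $-\sigma_{n2}^2\eps_t^2$. Also $\tilde D_t=D(\bX_{t-1})+o_P(1)$ uniformly for $\bX_{t-1}$ in a compact set. Let $\chi:\R^p\to[0,1]$ be continuous with compact support. The contribution is then at least $g(\bX_{t-1},\eps_t)-o_P(1)(1+\eps_t^2)$, uniformly in $t$, where
\[
g(y,e)=\chi(y)\{D(y)^2+2\sigma_2D(y)e\}-(1-\chi(y))\sigma_2^2e^2 .
\]
If $\chi=1$ on a large enough ball, then for both $j$
\[
(\nu_j\otimes F)g=\int\chi D^2d\nu_j-\sigma_2^2\int(1-\chi)\,d\nu_j>0 .
\]

Apply Lemma \ref{lempeel} to $g$ and to $1+e^2$. There is $c>0$ such that, on $\{n\mu_n(\tilde I)\ge K\}$, (\ref{basic}) implies $c\,n\mu_n(\tilde I)\le O_P(1)$, apart from an event whose limiting probability tends to zero as $K\to\infty$. The $O_P(1)$ term does not depend on $K$, and the lemma follows. \hfill$\Box$

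\medskip

Let $\psi_n$ be defined by (\ref{psi}) with $J_n$ in place of $J$, and put
\[
W_n=n^{-1/2}\sum_{t=1}^n\psi_n(\bX_{t-1},\eps_t),\qquad \Xi_n=\sum_{t=1}^n\delta_{(n(Q_t-r_n),\,\bX_{t-1},\,\eps_t)} .
\]
Convergence of point measures refers to bounded continuous test functions that vanish for large $|u|$.

\begin{Lemma}\label{lempoisson}
Assume \ref{C1}--\ref{C3}. Then $(\Xi_n,W_n)\Rightarrow(\Xi,W)$.
\end{Lemma}

\noindent{\bf Proof.} Let $\phi(u,x,e)=\sum_k\one\{u\in I_k\}g_k(x,e)$ be a finite sum with disjoint intervals $I_k\subset[-K,K]$ and bounded continuous $g_k$. It suffices to prove, for all such $\phi$ and all vectors $c$, that
\[
E\exp(ic^TW_n+i\Xi_n\phi)\to e^\omega,\qquad \omega=-\tfrac12c^T\Sigma c+\int(e^{i\phi}-1)\,du\,d\nu\,dF .
\]
Indeed, these $\phi$ approximate every compactly supported continuous function uniformly. They also include $\one\{u\in I\}$, which rules out an escape of the marks $(x,e)$ to infinity. We use a recursion for the characteristic function, in the spirit of Tikhomirov (1980).

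Put
\[
\zeta_t=c^T\psi_n(\bX_{t-1},\eps_t),\qquad \phi_t=\phi(n(Q_t-r_n),\bX_{t-1},\eps_t),\qquad A_t=\{n|Q_t-r_n|\le K\},
\]
and $\Pi_t=\exp\{i\sum_{s\le t}(n^{-1/2}\zeta_s+\phi_s)\}$. Fix $L\ge d+2$. The following estimates are uniform in $2L<t\le n$. The $\zeta_t$ are martingale differences with uniformly integrable squares, so $P(|\zeta_t|>\delta n^{1/2})=o(1/n)$ for each $\delta>0$. Lemma \ref{lemlocal}(a) and \ref{C3} give $P(A_t)=O(1/n)$. For $t-L<s<t$ the event $A_s$ belongs to $\cF_{t-d-1}$, so (\ref{onestep}) gives $P(A_s\cap A_t)=o(1/n)$.

Let $w_t=-\zeta_t^2/(2n)+e^{i\phi_t}-1$. Then
\[
\big|e^{i(n^{-1/2}\zeta_t+\phi_t)}-1-in^{-1/2}\zeta_t-w_t\big|\le\min\Big(\frac{|\zeta_t|^3}{n^{3/2}},\frac{\zeta_t^2}n\Big)+2\,\one_{A_t}\min\Big(2,\frac{|\zeta_t|}{n^{1/2}}\Big).
\]
The right side has mean $o(1/n)$. Since $E[\Pi_{t-1}\zeta_t]=0$, we obtain $E\Pi_t-E\Pi_{t-1}=E[\Pi_{t-1}w_t]+o(1/n)$.

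Next, $|\Pi_{t-1}-\Pi_{t-L}|\le L\delta$ outside the event
\[
B_t=\bigcup_{t-L<s<t}\big(A_s\cup\{|\zeta_s|>\delta n^{1/2}\}\big).
\]
We have $P(B_t)\to0$ and $P(B_t\cap A_t)=o(1/n)$. Thus $E[|w_t|\one_{B_t}]=o(1/n)$, while $E|w_t|=O(1/n)$. As $\delta$ is arbitrary,
\[
E\Pi_t-E\Pi_{t-1}=E\big[\Pi_{t-L}E(w_t\mid\cF_{t-L})\big]+o(1/n),\qquad E\Pi_{t-L}=E\Pi_{t-1}+o(1).
\]

Apply Lemma \ref{lemLLN}(b) to $\zeta_t^2$. Apply Lemma \ref{lemlocal} to $e^{ig_k}-1$ and the intervals $r_n+I_k/n$, and then Lemma \ref{lemLLN} to the resulting functions $h_j$. With \ref{C3} this gives
\[
\limsup_n\sup_tE|nE(w_t\mid\cF_{t-L})-\omega|=:\epsilon(L)\to0\quad\text{as }L\to\infty .
\]
Hence $E\Pi_t=(1+\omega/n)E\Pi_{t-1}$ up to an error of at most $(\epsilon(L)+o(1))/n$. Also $E\Pi_{2L}\to1$ by (\ref{onestep}). Iteration yields $\limsup_n|E\Pi_n-e^\omega|\le C\epsilon(L)$, and we let $L\to\infty$. \hfill$\Box$

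\begin{Proposition}\label{prop}
Assume \ref{C1}--\ref{C3}. Then $\big(n(\tilde r-r_n),\,n^{1/2}(\tilde\gamma-\gamma_n),\,\Xi_n\big)\Rightarrow(M,W,\Xi)$.
\end{Proposition}

\noindent{\bf Proof.} Lemma \ref{lemrate} and \ref{C3} give $n(\tilde r-r_n)=O_P(1)$. Fix $K$, and let $s=r_n+u/n$ with $|u|\le K$. By Lemma \ref{lempoisson}, moving the split from $r_n$ to $s$ reassigns $O_P(1)$ observations, whose regressors and innovations are $O_P(1)$. Both sides of the normal equations therefore change by $O_P(1)$, uniformly in $u$. Solving them, and computing the mean squared residuals, gives
\[
n^{1/2}(\tilde\gamma-\gamma_n)=W_n+o_P(1).
\]
For the same reason, the reduction in the sum of squares obtained by fitting the coefficients, rather than using $\beta_{n1}$ and $\beta_{n2}$, is the same at $s$ as at $r_n$ up to $o_P(1)$. Consequently
\[
\sup_{|u|\le K}|S_n(r_n+u/n)-S_n(r_n)-\Lambda_n(u)|=o_P(1),
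\]
where $\Lambda_n$ is formed from $\Xi_n$ as in (\ref{Lambda}).

Both step functions can jump only at the points of $\Xi_n$. Almost surely, the points of $\Xi$ have distinct first coordinates, none equal to $0$ or $\pm K$, and $\Lambda$ has a unique lowest step on $[-K,K]$. By continuous mapping, the smallest minimizer of $S_n(r_n+u/n)$ over $[-K,K]$ converges to that of $\Lambda$, jointly with $(W_n,\Xi_n)$. Let $K\to\infty$ and use tightness of $n(\tilde r-r_n)$. \hfill$\Box$

\subsection{Autoregressive regimes}\label{appres}

From now on $X_t$ and $\eps_t$ are the original data and innovations, and $\cF_t=\sigma(\eps_1,\dots,\eps_t)$. Proposition \ref{prop} with $(\theta_n,G_n)=(\theta,F)$ gives (\ref{chan}). It also shows that the number of observations misclassified by $\hat r$ is $O_P(1)$, and that their residuals are $O_P(1)$.

We use the inequality of Freedman (1975). If a martingale $(M_k)$ starts at zero, has increments bounded by $b$ and has predictable quadratic variation at most $v$, then
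\begin{equation}\label{freedman}
P(\max_k|M_k|\ge x)\le2\exp\{-x^2/(2v+2bx)\}.
\end{equation}
We also use integration by parts in the following form. For a finite signed measure $\tau$, an interval $B$ and a function $\varphi$ with total variation $\mathrm{TV}_B(\varphi)$ on $B$,
\begin{equation}\label{parts}
\Big|\int_B\varphi\,d\tau\Big|\le\big(\sup_B|\varphi|+\mathrm{TV}_B(\varphi)\big)\sup_{B'\subset B}|\tau(B')|,
\end{equation}
where $B'$ ranges over intervals. The next lemma holds for all orders $p_1,p_2\ge0$.

\begin{Lemma}\label{lemstrip}
Let $h=n^{-3/4}$ and, for fixed $K$, let $\mathcal A_n=\{a:h\le|a|\le K,\ |1+a|\ge h\}$.
\begin{enumerate}[label=(\alph*)]
\item $\int e^4d\hat F_n\to\int e^4dF$ in probability, and, with the supremum taken over all intervals,
\[
\sup_B\frac{|\hat F_n(B)-F(B)|}{\min(|B|+h,1)}=o_P(1).
\]
\item $\sup_{a\in\mathcal A_n}\Delta_n(\hat F_n,a)=o_P(1)$.
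\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} Let $\Theta_n$ be the set of $\vartheta=(b_1,b_2,v_1,v_2)$ with $|\vartheta-\gamma|\le n^{-2/5}$. With $j=J(\bX_{t-1})$ define
\[
e_t=e_t(\vartheta)=v_j^{-1}\big[\sigma_j\eps_t+(\beta_j-b_j)^Tz_{jt}\one\{|\bX_{t-1}|\le n^{1/3}\}\big].
\]
By the fourth moment bounds and (\ref{chan}), with probability tending to one
\begin{equation}\label{event}
\hat\gamma\in\Theta_n\quad\text{and}\quad\max_{t\le n}(|\bX_{t-1}|+|\eps_t|)\le n^{1/3}.
\end{equation}
On this event $\hat\eps_t=e_t(\hat\gamma)$ for every correctly classified $t$. Since $|e_t-\eps_t|\le Cn^{-1/15}(1+|\eps_t|)$, the fourth moments converge.

For fixed $\vartheta$, the conditional density $f_t$ of $e_t$ given $\cF_{t-1}$ is obtained from $f$ by changes of location and scale of size $O(n^{-1/15})$. The function $f$ is uniformly continuous and vanishes at infinity. So there are constants $\epsilon_n\to0$, not depending on $t$ or $\vartheta$, with
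\begin{equation}\label{ft}
\|f_t-f\|_\infty+\|f_t-f\|_1\le\epsilon_n,\qquad \mathrm{TV}_\R(f_t)\le C .
\end{equation}
Fix $\delta\in(0,1)$. In Steps 1 and 2 the parameter $\vartheta$ is fixed, all bounds are uniform in it, and $C$ does not depend on $\delta$.

\smallskip
\emph{Step 1: intervals.} Let $N_k(B)=\#\{t\le k:e_t\in B\}$. Let $E_k\in\cF_k$ be the event that
\begin{equation}\label{counts}
|N_l(B)-lF(B)|\le\delta n\min(|B|+h,1)\quad\text{for all }l\le k\text{ and all intervals }B.
\end{equation}
We claim that $P(E_n^c)\le\exp(-n^{1/5})$ for large $n$.

Let $\delta'>0$. Cover $[-n,n]$ by adjacent cells of length $\delta'h$, and regard the two remaining half-lines as further cells. The half-lines have conditional probability $O(n^{-4})$. By (\ref{freedman}) and (\ref{ft}), each cell $B$ satisfies
\[
\max_{l\le n}|N_l(B)-lF(B)|\le\delta'^2nh
\]
except with probability $2\exp(-cn^{1/4})$, where $c>0$ depends on $\delta'$. There are polynomially many cells. Any interval consists of full cells and at most two partial ones, and a partial cell contributes an error of at most $C\delta'nh$. Hence the error for any interval $B$ is at most $C\delta'n(|B|+h)$.

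Now choose $R$ with $F([-R,R]^c)\le\delta/4$. Apply the last bound to $B\cap[-R,R]$ and to $[-R,R]$, the latter to control the number of points outside $[-R,R]$. For small enough $\delta'$ this also gives the bound $\delta n$, and the claim follows.

\smallskip
\emph{Step 2: one strip.} Fix $a\in\mathcal A_n$ and $\cS=\cS(a,A,I)$ with $|I|\le2/n$. Put $\varpi=(F\otimes F)(\cS)\le C/n$. A horizontal line, a vertical line or the diagonal meets $\cS$ in an interval whose coordinate length is at most $2n^{-1/4}$, because $|a|\ge h$ and $|1+a|\ge h$. On $E_k$ such an interval contains at most $Cn^{3/4}$ of $e_1,\dots,e_k$. So on $E_n$ the number of pairs $(i,k)$ with $(e_i,e_k)\in\cS$ equals $\sum_k(\xi_k'+\xi_k'')+O(n^{3/4})$, where
\[
\xi_k'=\#\{i<k:(e_i,e_k)\in\cS\},\qquad \xi_k''=\#\{i<k:(e_k,e_i)\in\cS\}.
\]
On $E_{k-1}$ both variables are at most $Cn^{3/4}$. We compute their conditional means on that event.

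For the first,
\[
E[\xi_k'\mid\cF_{k-1}]=\int_I\int_Af_k(y-au)\,N_{k-1}(du)\,dy .
\]
By (\ref{parts}) and the bound $\delta n$ in (\ref{counts}), replacing $N_{k-1}$ by $(k-1)F$ costs at most $C\delta n|I|$. Replacing $f_k$ by $f$ then costs at most $\epsilon_nn|I|$, and leaves $(k-1)\varpi$.

For the second, put $g_k=f_k\one_A$. Then
\[
E[\xi_k''\mid\cF_{k-1}]=\int_I\int\frac1{|a|}\,g_k\Big(\frac{y-v}a\Big)N_{k-1}(dv)\,dy .
\]
Cut the $v$-axis into intervals of length $|a|$. On any subinterval of one of them, $N_{k-1}$ differs from $(k-1)F$ by at most $2\delta n|a|$, by (\ref{counts}) and $|a|\ge h$. The pieces correspond to unit intervals in the argument of $g_k$, and the suprema of $g_k$ over those unit intervals add up to at most $\|g_k\|_1+\mathrm{TV}_\R(g_k)$. Applying (\ref{parts}) to each piece, we find that replacing $N_{k-1}$ by $(k-1)F$ costs at most
\[
2\delta n|I|\big(\|g_k\|_1+2\,\mathrm{TV}_\R(g_k)\big)\le C\delta n|I| .
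\]
What remains is $(k-1)\int_Af_k(u)F(I-au)\,du$. By (\ref{ft}) it differs from $(k-1)\varpi$ by at most $C\epsilon_nn|I|$.

Thus $\xi_k=\xi_k'+\xi_k''$ satisfies, on $E_{k-1}$ and for large $n$,
\[
|E[\xi_k\mid\cF_{k-1}]-2(k-1)\varpi|\le C\delta,\qquad 0\le\xi_k\le Cn^{3/4},\qquad E[\xi_k^2\mid\cF_{k-1}]\le Cn^{3/4}.
\]
Apply (\ref{freedman}) to $\sum_k\one_{E_{k-1}}(\xi_k-E[\xi_k\mid\cF_{k-1}])$ with $x=\delta n$, $b=Cn^{3/4}$ and $v=Cn^{7/4}$. The exponent is of order $n^{1/4}$. Together with Step 1 this shows that, with probability at least $1-2\exp(-n^{1/5})$,
\begin{equation}\label{pairs}
\big|\#\{(i,k):(e_i,e_k)\in\cS\}-n^2\varpi\big|\le C\delta n .
\end{equation}

\smallskip
\emph{Step 3: uniformity.} Take $n^{-3}$-nets of $\Theta_n$ and $\mathcal A_n$. Let the endpoints of $A$ and $I$ run through the multiples of $n^{-2}$ of modulus at most $2(K+1)n$. There are polynomially many combinations, so with probability tending to one (\ref{counts}) and (\ref{pairs}) hold for all of them.

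On the event (\ref{event}) all $|e_t|$ are at most $n^{1/2}$. Moving $(\vartheta,a)$ to the nearest net point changes $e_i$ and $ae_i+e_k$ by less than $n^{-2}$. We may assume $A\subset[-n,n]$ and $I\subset[-(K+1)n,(K+1)n]$, since this restriction leaves the count unchanged and alters $\varpi$ by $O(n^{-4})$. The count for any strip with $|I|\le1/n$ then lies between the counts for two strips of the net, the smaller possibly empty, whose $F\otimes F$-measures are $\varpi+O(n^{-2})$. The same sandwich applies to intervals. Hence (\ref{pairs}), and (\ref{counts}) with $2\delta$ in place of $\delta$, hold simultaneously for all $\vartheta\in\Theta_n$, $a\in\mathcal A_n$, $A$ and $|I|\le1/n$. In particular they hold for $\vartheta=\hat\gamma$.

\smallskip
\emph{Step 4: misclassified observations.} The $\hat\eps_t$ differ from the $e_t(\hat\gamma)$ for $N=O_P(1)$ indices. This changes an interval count by at most $N=o_P(nh)$, which proves (a). By the bound on lines in Step 2, it changes the number of pairs in a strip by at most $2N(Cn^{3/4}+N)=o_P(n)$. As $\delta$ is arbitrary, the numerator in (\ref{Delta}) for $G=\hat F_n$ is $o_P(1/n)$, uniformly over $a\in\mathcal A_n$, $A$ and $|I|\le1/n$. A general interval $I$ can be cut into at most $n|I|+1$ such pieces, and (b) follows. \hfill$\Box$

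\begin{Lemma}\label{lemcond}
For all $p_1,p_2\ge0$, conditions \ref{C1} and \ref{C2} hold in probability for $(\theta_n,G_n)=(\hat\theta,\hat F_n)$.
\end{Lemma}

\noindent{\bf Proof.} Condition \ref{C1} follows from (\ref{chan}) and Lemma \ref{lemstrip}(a). Let $p_j\ge1$ and $a_{jk}=\beta_{j1}\sigma_k/\sigma_j$. The gradient of $a_{jk}$ with respect to $\gamma$ is nonzero and $\Sigma$ is nonsingular, so $n^{1/2}(\hat a_{jk}-a_{jk})$ has a nondegenerate normal limit. Thus $P(|\hat a_{jk}-a|<n^{-3/4})\to0$ for every fixed $a$, whether or not $a=a_{jk}$. Taking $a=0$ and $a=-1$ shows that $P(\hat a_{jk}\in\mathcal A_n)\to1$ for $K>|a_{jk}|$. Lemma \ref{lemstrip}(b) now gives \ref{C2}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.} By Lemma \ref{lemcond}, every subsequence has a further subsequence along which \ref{C1} and \ref{C2} hold almost surely for $(\hat\theta,\hat F_n)$. Condition \ref{C3} is automatic. Along that subsequence Proposition \ref{prop} gives $R_n^*\Rightarrow(M,W)$ for almost every realization of the data. This proves weak convergence in probability. The distribution function of $(M,W)$ is continuous, so the uniform statement follows from (\ref{chan}) and P\'olya's theorem. \hfill$\Box$

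\subsection{A regime without lags}\label{appconst}

\noindent{\bf Proof of Theorem \ref{thm2}.} Let $p_j=0$ and fix $\eta,\delta>0$. Let $E_{n,N}$ be the event that each of the intervals $(\hat r-\eta/n,\hat r]$ and $(\hat r,\hat r+\eta/n]$ contains at least $N$ observations $X_s$, $1\le s\le n$, from the $j$th fitted regime. We first show that
\begin{equation}\label{cluster}
\liminf_nP(E_{n,N})>0\quad\text{for every }N.
\end{equation}

Say that a point $(u,y,e)$ has type $1$ if $y_{2d}<r$ and type $2$ if $y_{2d}>r$. For the point of $\Xi_n$ with index $t$, the type records the regime that generated $Q_t$. Choose $b>0$ so large that, with positive probability, the increments of $\Lambda$ measured outward from $\pm\eta/2$ stay above $-b$. Independently of this, and again with positive probability, $\Xi$ has exactly $N+1$ points over each of $(-\eta/2,0)$ and $(0,\eta/2)$, all of type $j$ and all with summands in (\ref{Lambda}) larger than $b$. Here we use $\nu_j\ne0$, $D\ne0$ and $f>0$.

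When both events occur, the lowest step of $\Lambda$ is the one containing zero, and $M$ is the largest negative $u_i$. Each of the open intervals $(M-\eta,M)$ and $(M,M+\eta)$ then contains at least $N$ points of type $j$. This property defines an open set of pairs $(M,\Xi)$. Since $\hat r\to r$, the types of the points near the threshold agree with their fitted regimes with probability tending to one. Proposition \ref{prop} for the original data and the portmanteau theorem give (\ref{cluster}).

Suppose now that (\ref{collapse}) fails, so that its probability tends to zero along a subsequence. By (\ref{cluster}) and Lemma \ref{lemcond}, we can choose sample sizes $n_1<n_2<\dots$ and, for each $N$, one sample of size $n=n_N$ with three properties:
\begin{enumerate}[label=(\roman*)]
\item the sample belongs to $E_{n,N}$;
\item $P^*(n|\hat r^*-\hat r|>\eta)\ge\delta$;
\item each quantity that is required to tend to zero in \ref{C1} and \ref{C2} is at most $1/N$ for $(\hat\theta,\hat F_n)$.
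\end{enumerate}
These samples define a deterministic array to which Lemma \ref{lemrate} applies. So $n\mu_n(\tilde I)$ is tight, where $\tilde I$ is the interval between $\hat r$ and $\hat r^*$.

For an observation in the $j$th fitted regime, $(X_s-\hat\beta_{j0})/\hat\sigma_j=\hat\eps_s$ is an atom of $\hat F_n$. By (i), both intervals in the definition of $E_{n,N}$ therefore have $n\mu_{nj}$-mass at least $cN$, for a constant $c>0$. If $n|\hat r^*-\hat r|>\eta$, then $\tilde I$ contains one of them. By (ii), $P^*(n\mu_n(\tilde I)\ge cN)\ge\delta$ for all $N$. This contradicts tightness and proves (\ref{collapse}).

Finally, choose $\eta$ with $P(|M|\le\eta)<\delta$. On the event in (\ref{collapse}) and for large $n$, the bootstrap law and the true law assign to $[-\eta,\eta]$ probabilities that differ by more than $1-2\delta$. Their Kolmogorov distance then exceeds $1/2-\delta$. \hfill$\Box$

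\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.} By (\ref{parts}), Lemma \ref{lemstrip}(a) and $s_n\ge h$,
\[
\sup_y\Big|\int\frac1{s_n}\ell\Big(\frac{y-u}{s_n}\Big)\,(\hat F_n-F)(du)\Big|\le\frac C{s_n}\sup_{|B|\le Cs_n}|\hat F_n(B)-F(B)|=o_P(1).
\]
Let $G_n$ be the law of the smoothed innovations and $g_n$ its density. Since $f$ is uniformly continuous and vanishes at infinity, $\|g_n-f\|_\infty=o_P(1)$. By Scheff\'e's lemma also $\|g_n-f\|_1=o_P(1)$. The law $G_n$ has mean zero and variance one, and its fourth moment converges by Lemma \ref{lemstrip}(a). For every $a$,
\[
\Delta_n(G_n,a)\le\|g_n-f\|_\infty+\|f\|_\infty\|g_n-f\|_1 .
\]
Thus \ref{C1} and \ref{C2} hold in probability, and uniform convergence of $g_n$ gives \ref{C3}. The proof is completed as for Theorem \ref{thm1}. \hfill$\Box$

\section*{References}

\refitem Andrews, D.W.K. (1984). Non-strong mixing autoregressive processes. {\it J. Appl. Probab.} {\bf 21}, 930--934.

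\refitem Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\it Ann. Statist.} {\bf 9}, 1196--1217.

\refitem Chan, K.S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. {\it Ann. Statist.} {\bf 21}, 520--533.

\refitem Chan, K.S. and Tong, H. (1985). On the use of the deterministic Lyapunov function for the ergodicity of stochastic difference equations. {\it Adv. Appl. Probab.} {\bf 17}, 666--678.

\refitem Enders, W., Falk, B.L. and Siklos, P. (2007). A threshold model of real U.S. GDP and the problem of constructing confidence intervals in TAR models. {\it Stud. Nonlinear Dyn. Econom.} {\bf 11}(3).

\refitem Franke, J., Kreiss, J.-P., Mammen, E. and Neumann, M.H. (2002). Properties of the nonparametric autoregressive bootstrap. {\it J. Time Ser. Anal.} {\bf 23}, 555--585.

\refitem Freedman, D.A. (1975). On tail probabilities for martingales. {\it Ann. Probab.} {\bf 3}, 100--118.

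\refitem Frees, E.W. (1994). Estimating densities of functions of observations. {\it J. Amer. Statist. Assoc.} {\bf 89}, 517--525.

\refitem Giannerini, S., Goracci, G. and Rahbek, A. (2024). The validity of bootstrap testing for threshold autoregression. {\it J. Econometrics} {\bf 239}(1). arXiv:2201.00028.

\refitem Gin\'e, E. and Mason, D.M. (2007). On local $U$-statistic processes and the estimation of densities of functions of several sample variables. {\it Ann. Statist.} {\bf 35}, 1105--1145.

\refitem Gonzalo, J. and Wolf, M. (2005). Subsampling inference in threshold autoregressive models. {\it J. Econometrics} {\bf 127}, 201--224.

\refitem Hansen, B.E. (2000). Sample splitting and threshold estimation. {\it Econometrica} {\bf 68}, 575--603.

\refitem Hidalgo, J., Lee, J. and Seo, M.H. (2019). Robust inference for threshold regression models. {\it J. Econometrics} {\bf 210}, 291--309.

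\refitem Li, D. and Ling, S. (2012). On the least squares estimation of multiple-regime threshold autoregressive models. {\it J. Econometrics} {\bf 167}, 240--253.

\refitem Meyn, S.P. and Tweedie, R.L. (1993). {\it Markov Chains and Stochastic Stability.} Springer, London.

\refitem Neumeyer, N. and Van Keilegom, I. (2019). Bootstrap of residual processes in regression: to smooth or not to smooth? {\it Biometrika} {\bf 106}, 385--400. arXiv:1712.02685.

\refitem Seijo, E. and Sen, B. (2011). Change-point in stochastic design regression and the bootstrap. {\it Ann. Statist.} {\bf 39}, 1580--1607.

\refitem Tikhomirov, A.N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. {\it Theory Probab. Appl.} {\bf 25}, 790--809.

\refitem Tong, H. (1990). {\it Non-linear Time Series: A Dynamical System Approach.} Oxford University Press, Oxford.

\refitem Wu, K. and Politis, D.N. (2023). Bootstrap prediction inference of non-linear autoregressive models. arXiv:2306.04126.

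\refitem Yu, P. (2014). The bootstrap in threshold regression. {\it Econometric Theory} {\bf 30}, 676--714.

\end{document}
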